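\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\dt}{D_2(\bP^0_3)}
\newcommand{\NQ}{\mathscr{N}(Q)}
\newcommand{\NS}{\mathscr{N}^*(Q)}
\newcommand{\RNQ}{\mathscr{RN}(Q)}
\newcommand{\DNQ}{\mathscr{DN}(Q)}
\newcommand{\sm}{\setminus}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
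\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Lip}{Lip}

\title[Descriptive complexity for arbitrary basic sequences]{Descriptive complexity in Cantor series for arbitrary basic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A basic sequence $Q=(q_i)$ determines the sets $\NQ$, $\RNQ$ and $\DNQ$ of numbers whose Cantor series expansions are normal, ratio normal and distribution normal. Airey, Jackson and Mance proved that the five non-trivial differences of these sets are $\dt$-complete when $q_i\to\infty$ and $\sum 1/q_i=\infty$. We remove the growth hypothesis. Whenever $\sum 1/q_i=\infty$, each of the four differences involving $\DNQ$ is either empty or $\dt$-complete. The fifth, $\RNQ\sm\NQ$, is empty, $\bP^0_3$-complete or $\dt$-complete, and all three cases occur. We characterize by an entropy condition all $Q$ with $\NQ\subseteq\DNQ$. We also characterize the reverse inclusion for a class containing all bounded $Q$, and so determine the bounded basic sequences for which Wall's theorem holds. Finally, the set of all $Q$ with $\NQ=\DNQ$ is Borel, which answers a question of Farhangi and Mance.
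\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definability Notions}
Our notation for the Borel hierarchy is that of \cite{Kechris}. The class $\dt$ consists of the differences of two $\bP^0_3$ sets. For a pointclass $\Gamma$, a subset $A$ of a Polish space is \emph{$\Gamma$-complete} if $A\in\Gamma$ and every $\Gamma$ subset of $\N^\N$ is the preimage of $A$ under a continuous map. Here $\N=\{1,2,\dots\}$. The set
\[
P=\{\alpha\in\N^\N\colon \alpha(s)\to\infty\}
\]
is $\bP^0_3$-complete \cite[\S23.A]{Kechris}, and therefore $P\times(\N^\N\sm P)$ is $\dt$-complete.

H.~Ki and T.~Linton \cite{KL} placed the normal numbers of a fixed base in this hierarchy by proving that they form a $\bP^0_3$-complete set. K.~Beros \cite{Beros} obtained $\dt$-complete sets by comparing normality of different orders. S.~Jackson, B.~Mance and J.~Vandehey \cite{JMV} did so by comparing continued fraction normality with normality in base $b$.

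\subsection{Normal Numbers}
A \emph{basic sequence} is a sequence $Q=(q_i)_{i\ge1}$ of integers $q_i\ge2$. Every $x\in[0,1)$ has a unique expansion
\[
x=\sum_{i\ge 1}\frac{x_i}{q_1\cdots q_i},\qquad 0\le x_i<q_i,
\]
with $x_i\ne q_i-1$ infinitely often. Put $T_jx=\sum_{i>j}x_i/(q_{j+1}\cdots q_i)$, which is $q_1\cdots q_jx \bmod 1$.

A \emph{block} is a finite non-empty sequence $B$ of non-negative integers, $|B|$ is its length, and $0_k$, $1_k$ are the constant blocks of length $k$. For a word $u$ of bases, $\pi(u)$ is the product of its entries, and $B<u$ is meant coordinatewise. With $u=(q_j,\dots,q_{j+|B|-1})$, let $\lambda_j(B)=1/\pi(u)$ if $B<u$, and $\lambda_j(B)=0$ otherwise. Let $Q_n(B)=\sum_{j\le n}\lambda_j(B)$, and let $N_n(B,x)$ count the occurrences of $B$ in the digits of $x$ that start in $[1,n]$. The block $B$ is \emph{good} if $Q_n(B)\to\infty$. The sequence $Q$ is \emph{$1$-divergent} if $\sum1/q_i=\infty$.

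\begin{definition}
A number $x$ is \emph{normal}, $x\in\NQ$, if $N_n(B,x)\sim Q_n(B)$ for each good $B$. It is \emph{ratio normal}, $x\in\RNQ$, if the quotient of $N_n(B,x)/Q_n(B)$ by $N_n(B',x)/Q_n(B')$ tends to $1$ for all good $B,B'$ of equal length. It is \emph{distribution normal}, $x\in\DNQ$, if $(T_jx)$ is uniformly distributed.
\end{definition}

These three sets are $\bP^0_3$ and have full measure (see \cite{AJM,Mance}), and $\NQ\subseteq\RNQ$. For constant $Q$ they coincide, by the theorem of D.~D.~Wall \cite{Wall}. Earlier work compares them in two separate regimes.

In the first regime the bases are large. D.~Airey, S.~Jackson and B.~Mance \cite{AJM} proved that the five non-trivial differences are $\dt$-complete if $Q$ is $1$-divergent and $q_i\to\infty$. For the four differences involving $\DNQ$ they weakened $q_i\to\infty$ to $\frac1n\sum_{i\le n}1/q_i\to0$. Both hypotheses exclude every bounded $Q$.

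In the second regime the bases are regular. Airey and Mance \cite{AM} extended Wall's theorem to eventually periodic $Q$, and asked for which $Q$ one has $\NQ=\DNQ$. S.~Farhangi and Mance \cite{FM} proved this equality for sequences $q_n=f(T^nx)$ that are dynamically generated by an ergodic system of zero entropy with $\int\log f<\infty$. They also showed that $\RNQ=\NQ$ for dynamically generated $Q$, and asked whether $\{Q\colon\NQ=\DNQ\}$ is a Borel set.

\subsection{Statement of Results}
If $Q$ is not $1$-divergent, then no block is good and every number is normal. The difference sets are then empty or equal to the complement of $\DNQ$, which is $\bS^0_3$-complete by \cite{AJM}. Our main theorem covers all other $Q$. Let $\NS$ be the set of $x$ that are \emph{normal along a subsequence}, meaning that there are $n_r\to\infty$ with $N_{n_r}(B,x)\sim Q_{n_r}(B)$ for all good $B$.

\begin{thm}\label{main}
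Let $Q$ be any $1$-divergent basic sequence.
\begin{enumerate}
\item The sets $\NQ\sm\DNQ$ and $\RNQ\sm\DNQ$ are both empty or both $\dt$-complete.
\item The sets $\DNQ\sm\NQ$ and $\DNQ\sm\RNQ$ are both empty or both $\dt$-complete.
\item The set $\RNQ\sm\NQ$ is $\dt$-complete if it meets $\NS$. Otherwise it is empty or $\bP^0_3$-complete.
\end{enumerate}
\end{thm}

One might expect the same dichotomy for all five sets. This is false.

\begin{thm}\label{example}
There is a $1$-divergent $Q$ for which $\RNQ\sm\NQ$ is $\bP^0_3$-complete.
\end{thm}

We next ask which alternative holds for a given $Q$. Call a good block $B$ \emph{rare} if $\liminf Q_n(B)/n=0$. Call $Q$ \emph{tight} if the upper density of $\{i\colon q_i>M\}$ tends to $0$ as $M\to\infty$.

For tight $Q$, let $V(Q)$ be the set of weak limit points of the empirical measures $\frac1n\sum_{i<n}\delta_{\sigma^iQ}$, where $\sigma$ is the shift and $Q$ is extended to the left by $2$s. Each $\nu\in V(Q)$ is the law of a stationary process $\bq=(\bq_i)_{i\in\mathbb Z}$, and $h(\nu)$ denotes its entropy. Given $\bq$, choose digits $\ba_i$ independently and uniformly from $\{0,\dots,\bq_i-1\}$, and let $\hat\nu$ be the law of $(\bq,\ba)$. We call $\nu$ \emph{decodable} if $\hat\nu$ has zero entropy relative to the digits, that is,
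\begin{equation}\label{eq:dec}
H_{\hat\nu}\bigl(f\mid (f\circ\sigma^i)_{i<0},\ \ba\bigr)=0
\end{equation}
for every finite-valued measurable function $f$ of $(\bq,\ba)$.

\begin{thm}\label{criteria}
Let $Q$ be any basic sequence.
\begin{enumerate}
\item $\NQ\subseteq\DNQ$ if and only if $Q$ is tight and every $\nu\in V(Q)$ is decodable.
\item If $Q$ has a rare block, then $\DNQ\not\subseteq\NQ$.
\item Suppose that $Q$ is tight and $H_\nu(\bq_0)<\infty$ for all $\nu\in V(Q)$. Then $\DNQ\subseteq\NQ$ if and only if $Q$ has no rare block and $h(\nu)=0$ for all $\nu\in V(Q)$.
\item If $Q$ is tight, then $\RNQ=\NQ$.
\end{enumerate}
\end{thm}

If $(q_1\cdots q_n)^{1/n}$ is bounded, then $Q$ is tight and $\int\log\bq_0\,d\nu<\infty$ for all $\nu\in V(Q)$, so $H_\nu(\bq_0)<\infty$. For such $Q$, Theorems~\ref{main} and~\ref{criteria} give the complexity of all five sets. Measures of zero entropy are decodable, so we also solve the problem of Airey and Mance for this class.

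\begin{cor}\label{wall}
Suppose that $(q_1\cdots q_n)^{1/n}$ is bounded, as it is when $Q$ is bounded. Then $\NQ=\DNQ$ if and only if $Q$ has no rare block and every $\nu\in V(Q)$ has entropy zero.
\end{cor}

For example, let $q_i=3$ when $i$ is a square and $q_i=2$ otherwise. Then $\NQ\sm\DNQ$ is empty, while $\DNQ\sm\NQ$ is $\dt$-complete. If the $q_i$ are chosen from $\{2,3\}$ by fair coin tosses, then almost surely all four differences involving $\DNQ$ are $\dt$-complete.

The proof of Theorem~\ref{main} also answers the question of Farhangi and Mance.

\begin{thm}\label{borel}
The set of basic sequences $Q$ with $\NQ=\DNQ$ is Borel.
\end{thm}

If $Q$ is $1$-divergent and $\frac1n\sum_{i\le n}1/q_i\to0$, then $Q$ is not tight and the block $(0)$ is rare. Together with Remark~\ref{recover}, this shows that our theorems contain the results on the five sets quoted above from \cite{AJM}.

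As in \cite{KL,AJM}, our reductions alter a fixed normal number on widely separated intervals. The new point is that the alterations are copied from an arbitrary member of the difference set, and are cut off by a stopping rule. The appearance of zero entropy in Corollary~\ref{wall} parallels the theorem of T.~Kamae and B.~Weiss on subsequences of normal sequences \cite{Kamae}.

\section{Reductions to the normality classes}

In Sections 2 and 3, $Q$ is $1$-divergent. Let $X=\prod_i\{0,\dots,q_i-1\}$, and let $\lambda$ be the product of the uniform measures. The formulas above define $T_j$, $N_n$ and the normality classes on $X$. Call $x\in X$ \emph{proper} if $x_i\ne q_i-1$ infinitely often. Normal sequences and distribution normal sequences are proper.

The continuous map $T_0$ identifies the proper sequences with $[0,1)$, and its inverse is continuous off a countable set. So upper bounds at the third Borel level may be checked in $X$. For lower bounds it suffices to give continuous reductions into $X$ with proper values.

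Put $\kappa_0=0$ and $\kappa_i=(1+\kappa_{i-1})/q_i$, so that $0<\kappa_i\le\min(1,2/q_i)$ for $i\ge1$. Induction on $n$ gives
\begin{equation}\label{eq:kappa}
\sum_{j<n}T_jx=\sum_{i\le n}\kappa_ix_i+\kappa_nT_nx .
\end{equation}
We use the law of large numbers in the following uniform form.

\begin{lem}\label{lln}
For all $d$ and $\eps>0$ there is $C$ with the following property. If $(\xi_j)$ is a $d$-dependent sequence of $[0,1]$-valued random variables and $E_n=\sum_{j\le n}\E\xi_j$, then with probability at least $1-\eps$,
\[
\Bigl|\sum_{j\le n}\xi_j-E_n\Bigr|\le\eps E_n+C\quad\text{for all }n.
\]
In particular, $\sum_{j\le n}\xi_j=E_n+o(E_n)+O(1)$ almost surely.
\end{lem}

\begin{proof}
For independent $\xi_j$ and positive non-decreasing $b_j$, the H\'ajek--R\'enyi inequality \cite{HR} bounds the probability that $|\sum_{j\le n}\xi_j-E_n|\ge b_n$ for some $n$ by $\sum_j\operatorname{Var}(\xi_j)/b_j^2$. With $b_j=\eps(A+E_j)$ this sum is at most $1/(\eps^2A)$. Apply this to each residue class modulo $d+1$, with $A$ large.
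\end{proof}

\subsection{Tests and patches}
Fix a \emph{base point} $z\in\RNQ$ in which every good block occurs infinitely often. Unless we say otherwise, $z\in\NQ\cap\DNQ$. A \emph{test} $t$ is one of the following pairs $(S_n,W_n)$:
\begin{itemize}
\item the \emph{block test} of a good block $B$, with $S_n(x)=N_n(B,x)$ and $W_n=\max(1,N_n(B,z))$;
\item the \emph{$r$th moment test}, with $S_n(x)=\sum_{j<n}(T_jx)^r$ and $W_n=n$.
\end{itemize}
With $K_t=|B|$ or $K_t=2r$ respectively, we have for $0\le m\le n$
\begin{equation}\label{eq:local}
|S_n(x)-S_m(x)-S_n(y)+S_m(y)|\le K_t\bigl(1+\#\{m<i\le n\colon x_i\ne y_i\}\bigr).
\end{equation}
For moment tests this holds because $|T_jx-T_jy|\le2^{-l}$ when $x$ and $y$ agree on $(j,j+l]$. Put
\[
\Delta^t_n(x)=\frac{S_n(x)-S_n(z)}{W_n},\qquad \|x\|_t=\limsup_n|\Delta^t_n(x)|.
\]
For a family $\cA$ of tests, let $[\cA]=\{x\colon\|x\|_t=0\text{ for all }t\in\cA\}$. When $z\in\NQ\cap\DNQ$, the block tests define $\NQ$ in this way and the moment tests define $\DNQ$. For any base point, $x\in\RNQ$ if and only if $(1+\Delta^B_n(x))/(1+\Delta^{B'}_n(x))\to1$ for all good $B,B'$ of equal length. Enumerate the tests, allowing repetitions, and let $\cT_k$ consist of the first $k$.

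The \emph{patch} $p=y[m,n]$ is the sequence that equals $y$ on $(m,n]$ and $z$ elsewhere. We call $m$ its \emph{start}, and put $|p|_t=\sup_{j\ge m}|\Delta_j^t(p)|$. For a finite set $F$ of tests, $|p|_F$ and $\|y\|_F$ denote maxima over $F$. By \eqref{eq:local}, for $j\ge m$ and $j'=\min(j,n)$,
\begin{equation}\label{eq:patch}
\bigl|W_j\Delta^t_j(p)-W_{j'}\Delta^t_{j'}(y)+W_m\Delta^t_m(y)\bigr|\le3K_t.
\end{equation}

\begin{lem}\label{stop}
Let $y\in X$ and let $F$ be a finite set of tests.
\begin{enumerate}
\item If $\|y\|_F<\eps$, then $|y[m,n]|_F<2\eps$ for all large $m$ and all $n\ge m$.
\item If $\|y\|_F>\delta>0$, then for all large $m$ there is $n$ with $\delta\le|y[m,n]|_F\le2\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq:patch}. For (2), fix $m$ and let $f(n)=|y[m,n]|_F$, so that $f(m)=0$. By \eqref{eq:local}, $|f(n+1)-f(n)|\le\max_{t\in F}2K_t/W^t_m$, which is less than $\delta$ for large $m$. By \eqref{eq:patch}, $\Delta^t_n(y[m,n])-\Delta^t_n(y)\to0$ as $n\to\infty$, so $f$ takes a value greater than $\delta$. Take the least $n$ with $f(n)\ge\delta$.
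\end{proof}

Patches $p_s=y_s[m_s,n_s]$, $s\ge1$, are \emph{well spaced} if for each $s$ the interval $(n_s,m_{s+1}]$ contains an $i$ with $z_i\neq q_i-1$, and $W^t_{m_{s+1}}\ge sK_t(n_s+1)$ for $t\in\cT_s$. These conditions only require $m_{s+1}$ to be large. \emph{Gluing} the patches gives the proper sequence $x$ that equals $y_s$ on each $(m_s,n_s]$ and $z$ elsewhere. By \eqref{eq:local}, for each test $t$,
\begin{equation}\label{eq:glue}
\sup_{m_s\le j<m_{s+1}}|\Delta^t_j(x)-\Delta^t_j(p_s)|\to0,\qquad \sup_{j\ge m_{s+1}}|\Delta^t_j(p_s)|\to0
\end{equation}
as $s\to\infty$. Consequently
\begin{equation}\label{eq:norm}
\|x\|_t=\limsup_s|p_s|_t .
\end{equation}
A sequence $p$ is \emph{zeroing} if $p_i\in\{z_i,0\}$ for all $i$.

\begin{lem}\label{zero}
Let $F$ be a finite set of block tests and let $\delta>0$. If infinitely many $p_s$ are zeroing and satisfy $|p_s|_F\ge\delta$, then the glued sequence $x$ is not ratio normal.
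\end{lem}

\begin{proof}
We may assume $F=\{B\}$. With $k=|B|$, the blocks $0_k$ and $1_k$ are good, and a zeroing patch $p$ has $\Delta_j^{0_k}(p)\ge0\ge\Delta_j^{1_k}(p)$. By \eqref{eq:glue}, there is a sequence of $j\to\infty$ along which
\[
|\Delta^B_j(x)|\ge\delta/2,\qquad \Delta_j^{0_k}(x)\ge-o(1),\qquad \Delta_j^{1_k}(x)\le o(1).
\]
If $x$ were ratio normal, the last two inequalities would force $\Delta^B_j(x)\to0$ along this sequence.
\end{proof}

\subsection{The reduction}
A class of patches is \emph{ample} if it has members with arbitrarily large start. A \emph{ladder} for a family $\cA$ of tests is a sequence of ample classes $\cU_k$, with finite sets $F_k\subseteq\cA$ and numbers $\delta_k>0$, such that
\[
|p|_{\cT_k}\le1/k\quad\text{and}\quad|p|_{F_k}\ge\delta_k\qquad\text{for all }p\in\cU_k.
\]

\begin{lem}\label{ladder}
For any base point, the block tests have a ladder of zeroing patches. If $z\in\NQ\cap\DNQ$, the moment tests have a ladder.
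\end{lem}

\begin{proof}
Fix $k$. For the first claim, obtain $y$ from $z$ by replacing every $1$ by $0$, so that $\|y\|_{(1)}=1$. Let $F_k$ consist of the block $(1)$ and the block tests in $\cT_k$. For $\delta<1/(2k)$, Lemma~\ref{stop} gives an ample class of patches $p=y[m,n]$ with $\delta\le|p|_{F_k}\le2\delta$. Up to position $j$, such a patch differs from $z$ in $W_j^{(1)}|\Delta_j^{(1)}(p)|\le2\delta j$ places. Hence $|p|_t\le K_t(1/m+2\delta)$ for each moment test $t$. It remains to take $\delta$ small and $m$ large.

For the second claim, choose $\eta\in(0,1)$ with $(1+\eta)^{|B|}-1<1/(2k)$ for all block tests $B\in\cT_k$. Choose the digits $y_i$ independently: take a uniform digit $a<q_i$, and with probability $\eta$ replace it by $\lfloor a/2\rfloor$. Each digit then has probability between $(1-\eta)/q_i$ and $(1+\eta)/q_i$. By Lemma~\ref{lln}, almost surely $\|y\|_B<1/(2k)$ for these blocks $B$.

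Also $\E y_i\le(1-\eta/2)(q_i-1)/2$, and integrating \eqref{eq:kappa} against $\lambda$ gives $\sum_{i\le n}\kappa_i(q_i-1)/2=n/2+O(1)$. So almost surely $\|y\|_t\ge\eta/4$ for the first moment test $t$. Let $F_k$ consist of $t$ and the moment tests in $\cT_k$, and apply both parts of Lemma~\ref{stop}, with $\delta=\min(\eta/5,1/(2k))$.
\end{proof}

Suppose we are given a ladder $(\cU_k)$ for $\cA$ and ample classes $\cV_{k,l}$. For $\alpha,\beta\in\N^\N$, choose well spaced patches
\begin{equation}\label{eq:scheme}
p_{2s-1}\in\cU_{\alpha(s)},\qquad p_{2s}\in\cV_{\beta(s),s},
\end{equation}
by a fixed rule that depends only on the current class and the earlier patches. Let $\varphi(\alpha,\beta)$ be the glued sequence. The map $\varphi$ is continuous. If $\alpha\in P$, then $|p_{2s-1}|_t\to0$ for every test $t$. If $\alpha\notin P$, then $\alpha$ takes some value infinitely often, so $\varphi(\alpha,\beta)\notin[\cA]$ by \eqref{eq:norm}.

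\begin{prop}\label{equiv}
Let $z\in\NQ\cap\DNQ$. Let $\cA$ be the family of block tests and $\cB$ the family of moment tests, or vice versa. The following are equivalent.
\begin{enumerate}
\item $[\cA]\sm[\cB]\ne\emptyset$.
\item There are $t\in\cB$ and $\delta>0$ such that, for every finite $F\subseteq\cA$ and $\eps>0$, some $y\in X$ has $\|y\|_F<\eps$ and $\|y\|_t>\delta$.
\item There are $t\in\cB$ and $\delta>0$ such that, for every finite $F\subseteq\cA$ and $\eps>0$, the patches with $|p|_F<\eps$ and $|p|_t\ge\delta$ form an ample class.
\item $[\cA]\sm[\cB]$ is $\dt$-complete.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (4) implies (1) and (1) implies (2). Lemma~\ref{stop} shows that (2) implies (3). Gluing and \eqref{eq:norm} show that (3) implies (1).

Assume (1). Take $y\in[\cA]$ and $t\in\cB$ with $\|y\|_t>0$. Let $G_k=\{t\}\cup(\cB\cap\cT_k)$ and fix $0<\delta'_k<\min(\|y\|_t,1/(2k))$. Let $\cV_{k,l}$ consist of the patches $p=y[m,n]$ with
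\[
\delta'_k\le|p|_{G_k}\le2\delta'_k,\qquad |p|_{\cA\cap\cT_l}\le1/l .
\]
These classes are ample by Lemma~\ref{stop}. Form $\varphi$ as in \eqref{eq:scheme}, using the ladder for $\cA$ from Lemma~\ref{ladder}. By \eqref{eq:norm}, $\varphi(\alpha,\beta)\in[\cA]$ if and only if $\alpha\in P$. Moreover, for $\alpha\in P$ we have $\varphi(\alpha,\beta)\in[\cB]$ if and only if $\beta\in P$. This proves (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{borel}]
The set in question is coanalytic by its definition, and it contains only $1$-divergent sequences. A patch is specified by $z$ and finitely many integers. So condition (3) of Proposition~\ref{equiv} involves only countable quantifiers, and is a Borel condition on $(Q,z)$. A $1$-divergent $Q$ has $\NQ=\DNQ$ if and only if there is $z\in\NQ\cap\DNQ$ for which (3) fails for both choices of $\cA$. Thus the set is also analytic, and it is Borel by Souslin's theorem.
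\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{example}}

\subsection{Completeness of the differences involving $\DNQ$}
Three lemmas let us pass from normality to ratio normality.

\begin{lem}\label{ratio}
Let $y\in\RNQ$. If $Q$ is tight, or if $y\in\DNQ$ and $Q$ has no rare block, then $y\in\NQ$.
\end{lem}

\begin{proof}
Fix $k$ with $0_k$ good. In both cases $\liminf Q_n(0_k)/n>0$. It suffices to show that each limit point $c$ of the bounded sequence $N_n(0_k,y)/Q_n(0_k)$ equals $1$. Pass to a subsequence realizing $c$ along which, for all words $u$ and blocks $B$ of length $k$, the frequency of places where $Q$ reads $u$ and $y$ reads $B$ has a limit $\rho(u,B)$. Put $\nu(u)=\sum_{B<u}\rho(u,B)$.

For each $b$, the upper density of $\{i\colon q_i>M,\ y_i\le b\}$ tends to $0$ as $M\to\infty$. In the first case this is tightness, and in the second it holds because $T_{i-1}y\le(b+1)/M$ on this set. Hence, along the subsequence,
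\[
\frac{N_n(B,y)}n\to\sum_u\rho(u,B),\qquad\frac{Q_n(B)}n\to e(B):=\sum_{u>B}\frac{\nu(u)}{\pi(u)} .
\]
For good $B$, ratio normality gives $\sum_u\rho(u,B)=c\,e(B)$. If $B$ is not good, then $e(B)=0$, so $\nu(u)=0$ for all $u>B$ and the same identity holds. Summing over $B$ gives $\sum_u\nu(u)=c\sum_u\nu(u)$. The sum is positive because $e(0_k)>0$, so $c=1$.
\end{proof}

The next lemma uses the operation on large digits from \cite{AJM}.

\begin{lem}\label{nontight}
If $Q$ is not tight, then $\NQ\not\subseteq\DNQ$.
\end{lem}

\begin{proof}
By diagonalization there is a set $I$ of positive upper density along which $q_i\to\infty$. Since $z\in\DNQ$, the $i\in I$ with $z_i<\sqrt{q_i}$ have density zero. At all other $i\in I$, replace $z_i$ by $q_i-1$, and call the result $y$. The old and the new digits both tend to infinity, so each block count changes by $O(1)$ and $y\in\NQ$. But $T_{i-1}y\to1$ along a set of positive upper density.
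\end{proof}

\begin{lem}\label{rare}
If $Q$ has a rare block, then $\DNQ\sm\NQ$ contains a zeroing sequence.
\end{lem}

\begin{proof}
Let $B$ be rare. Replacing the $0$s in $B$ by $1$s does not change $Q_n(B)$, so we may assume that $B$ contains no $0$. Choose $m_1<n_1<m_2<\cdots$ with $Q_{m_r}(B)/m_r\to0$ and $Q_{n_r}(B)\sim2Q_{m_r}(B)$. Obtain $y$ from $z$ by writing $0$ at the start of each occurrence of $B$ that starts in some $(m_r,n_r]$.

This creates no occurrence of $B$, so $N_{n_r}(B,y)\le N_{m_r}(B,z)\sim\frac12Q_{n_r}(B)$ and $y\notin\NQ$. For $m_r<j\le m_{r+1}$, at most $N_{n_r}(B,z)=o(m_r)$ of the first $j$ digits are changed. So $y\in\DNQ$ by \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1) and (2)]
Suppose that $\NQ\sm\DNQ\ne\emptyset$. Proposition~\ref{equiv} gives a reduction $\varphi$ to this set whose ladder is zeroing. By Lemma~\ref{zero}, $\varphi(\alpha,\beta)\notin\RNQ$ when $\alpha\notin P$. So $\varphi$ is also a reduction to $\RNQ\sm\DNQ$. If instead $\NQ\subseteq\DNQ$, then $Q$ is tight by Lemma~\ref{nontight}, and $\RNQ=\NQ$ by Lemma~\ref{ratio}. This proves (1).

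If $Q$ has no rare block, then $\DNQ\sm\RNQ=\DNQ\sm\NQ$ by Lemma~\ref{ratio}, and Proposition~\ref{equiv} gives (2). If $Q$ has a rare block, use the sequence $y$ of Lemma~\ref{rare} in the proof of that proposition. The patches in $\cV_{k,l}$ are then zeroing, so $\varphi(\alpha,\beta)\notin\RNQ$ when $\beta\notin P$. Thus $\varphi$ is a reduction to both sets.
\end{proof}

\subsection{The complexity of $\RNQ\sm\NQ$}
In this subsection only block tests are enumerated. A patch cut from a ratio normal sequence need not stay close to ratio normal, so we need a way of taking convex combinations of block counts.

\begin{lem}\label{mix}
Let $z\in\NQ$, let $F$ be a finite set of good blocks, and let $\eps>0$. There is $m_0$ such that for all $y\in X$ and $\eta\in[0,1/2]$, some $x\in X$ satisfies
\[
|N_j(B,x)-V_j(B)|\le\eps V_j(B)\qquad(B\in F,\ j\ge m_0),
\]
where $V_j(B)=\eta N_j(B,y)+(1-\eta)N_j(B,z)$.
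\end{lem}

\begin{proof}
Let $L$ exceed the lengths and the digits of the blocks in $F$. Divide $\N$ into intervals of length $M>3L$. For each interval independently, choose a uniformly distributed \emph{cut point} in it, and toss an independent coin that shows $y$ with probability $\eta$ and $z$ otherwise. From each cut point until just before the next, copy the sequence shown by its coin. Use one extra coin before the first cut point. Finally, overwrite by the digit $L$ each position $i$ that has $q_i>L$ and lies within distance $L$ of a cut point. This defines a random $x$.

Fix $B\in F$ and let $J=[j,j+|B|)$. Let $\xi_j$ indicate that $x$ reads $B$ on $J$, and put $v_j=V_j(B)-V_{j-1}(B)$. With probability at least $1-3L/M$ no cut point is within distance $L$ of $J$, so $\E\xi_j\ge(1-3L/M)v_j$.

Conversely, suppose that $\xi_j=1$. Then no position of $J$ was overwritten. If $J$ contains no cut point, the occurrence was copied from $y$ or from $z$. If $J$ contains a cut point, then $q_i\le L$ throughout $J$, and so $\lambda_j(B)\ge L^{-L}$. Hence
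\[
\E\xi_j\le v_j+L^{L+1}\lambda_j(B)/M.
\]
For large $j$ we have $V_j(B)\ge Q_j(B)/3$, uniformly in $y$ and $\eta$. So we can fix $M$, independently of $y$ and $\eta$, such that $|\E N_j(B,x)-V_j(B)|\le\eps V_j(B)/2$ for all large $j$. The $\xi_j$ are $5M$-dependent, and Lemma~\ref{lln} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Suppose first that $y\in\RNQ\cap\NS$ is not normal. Choose a good $B_0$ and $0<\delta<\|y\|_{B_0}$. Put $G_k=\cT_k\cup\{B_0\}$ and $\delta'_k=\min(\delta/2,1/(2k))$. Let $\cV_{k,l}$ consist of the patches $p$, with start $m$, such that $\delta'_k/2\le|p|_{G_k}\le2\delta'_k$ and
\begin{equation}\label{eq:rn}
1+\Delta_j^B(p)\ge\frac14,\qquad\Bigl|\frac{1+\Delta^B_j(p)}{1+\Delta^{B'}_j(p)}-1\Bigr|\le\frac1l
\end{equation}
for all $j\ge m$ and all $B,B'\in\cT_l$ of equal length.

We show that $\cV_{k,l}$ is ample. Let $F=G_k\cup\cT_l$ and let $\eps$ be small. Since $y\in\NS$, there are $m<n$, with $m$ arbitrarily large, such that $|\Delta^B_m(y)|\le\eps$ and $|\Delta^B_n(y)|\le\eps$ for $B\in F$, and
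\[
H:=\max\{|\Delta^B_j(y)|\colon m\le j\le n,\ B\in G_k\}\ge\delta.
\]
Apply Lemma~\ref{mix} with $\eta=\delta'_k/H\le1/2$, and let $p=x[m,n]$. Note that $1+\eta\Delta_j^B(y)\ge1/2$. By \eqref{eq:patch}, for $B\in F$ and large $m$,
\[
1+\Delta^B_j(p)=(1+\eta\Delta^B_j(y))(1+O(\eps))\quad(m\le j\le n),
\]
and $\Delta^B_j(p)=O(\eps)$ for $j\ge n$, with absolute constants. Thus $|p|_{G_k}=\delta'_k+O(\eps)$. The quotient $(1+\eta\Delta_j^B(y))/(1+\eta\Delta_j^{B'}(y))$ lies between $1$ and $(1+\Delta_j^B(y))/(1+\Delta_j^{B'}(y))$, which tends to $1$. So \eqref{eq:rn} holds when $\eps$ is small and $m$ is large.

Form $\varphi$ as in \eqref{eq:scheme}, with the zeroing ladder. If $\alpha\notin P$, then $\varphi(\alpha,\beta)\notin\RNQ$ by Lemma~\ref{zero}. If $\alpha\in P$, then $\varphi(\alpha,\beta)\in\RNQ$ by \eqref{eq:glue} and \eqref{eq:rn}, and by \eqref{eq:norm} it is normal exactly when $\beta\in P$. Hence $\RNQ\sm\NQ$ is $\dt$-complete.

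Suppose now that there is no such $y$. Then $\RNQ\sm\NQ=\RNQ\sm\NS$. This set is $\bP^0_3$, because $\NS$ is $G_\delta$ in $X$. Assume that it contains a point $y$. Let $x^l$ be given by Lemma~\ref{mix} with $\eta=1/2$, $F=\cT_l$ and $\eps=1/l$. Let $z'$ equal $x^l$ on $(m_l,m_{l+1}]$, where $m_l$ grows sufficiently fast. For fixed good $B$ and $m_l\le j\le m_{l+1}$,
\begin{align*}
N_j(B,z')&=N_j(B,x^l)-N_{m_l}(B,x^l)+N_{m_l}(B,x^{l-1})+O(m_{l-1})\\
&=V_j(B)(1+O(1/l)).
\end{align*}
So $N_j(B,z')/Q_j(B)\sim\frac12(1+N_j(B,y)/Q_j(B))$. It follows that $z'\in\RNQ\sm\NQ$ and that every good block occurs infinitely often in $z'$.

Take $z'$ as the base point, and glue patches $p_s\in\cU_{\alpha(s)}$ from its zeroing ladder. If $\alpha\in P$, the block counts of the result are asymptotic to those of $z'$, so the result lies in $\RNQ\sm\NQ$. If $\alpha\notin P$, the result is not ratio normal, by Lemma~\ref{zero}. This is a continuous reduction of $P$ to $\RNQ\sm\NQ$.
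\end{proof}

\begin{remark}\label{recover}
If $q_i\to\infty$, the first case holds. As in \cite{AJM}, we shrink the bases. Let $q'_i$ equal $q_i$ and $\lceil q_i/2\rceil$ on alternate, sufficiently long intervals, and choose $y_i<q'_i$ uniformly and independently. Up to $O(1)$, both $\E N_n(B,y)$ and $Q_n(B)$ depend only on $|B|$. For good $B$ their quotient approaches $1$ and $2^{|B|}$ at the ends of alternate intervals. By Lemma~\ref{lln}, almost surely $y\in(\RNQ\cap\NS)\sm\NQ$.
\end{remark}

\subsection{A $\bP^0_3$-complete difference set}

\begin{proof}[Proof of Theorem~\ref{example}]
We arrange that any departure from normality is amplified without bound. The sequence $Q$ is a concatenation of \emph{cells}. A cell is a word over $\{2,3\}$ followed by one \emph{star}, a position $i$ with $q_i=2^{i+1}$. The \emph{long} cells have words $323$, $33$, $23$, $32$ or $232$. Each long cell is followed by a run of \emph{short} cells with word $3$, and the lengths of these runs are fixed below. Let $u$ and $v$ be the numbers of star-free windows of lengths $2$ and $3$ built so far. The long cells come in rounds, and round $s$ consists of
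\begin{enumerate}
\item[(a)] one cell $323$ and then one cell $33$;
\item[(b)] at least $s$ pairs of cells $23$, $32$, continuing until $u\ge sv$;
\item[(c)] at least $s$ cells $232$, continuing until $v\ge u/3$.
\end{enumerate}
In round $s$ we have $s=o(v)$. Windows containing a star contribute $O(1)$ to each $Q_n(B)$. So the good blocks are the blocks over $\{0,1,2\}$ of length $1$ or $2$, and those of length $3$ that do not contain $22$. For $n$ in round $s$,
\begin{equation}\label{eq:lock}
Q_n(22)=s/9+O(1),\qquad Q_n(202)=s/18+O(1).
\end{equation}

\emph{The set is $\bP^0_3$.} Let $x\in\RNQ$, and write $N_n(B,x)\sim c_k(n)Q_n(B)$ for the good blocks of length $k$. Let $f_n$ count the stars up to $n$ at which $x$ has a digit at most $2$. Let $u_n,v_n$ be the values of $u,v$ at $n$, and let $n'\ge u_n$ count the other positions up to $n$. Stars are never adjacent, so summing over good blocks gives
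\[
c_1(n)\sim1+f_n/n',\qquad c_2(n)\sim1+2f_n/u_n.
\]
Up to $O(1)$, the number of occurrences of length $3$ blocks over $\{0,1,2\}$ is between $v_n+f_n$ and $v_n+3f_n$. Those containing $22$ number $O(c_2(n)s)=o(v_n+f_n)$. Hence
\[
(1-o(1))(1+f_n/v_n)\le c_3(n)\le(1+o(1))(1+3f_n/v_n).
\]
Thus $x$ is normal if and only if $f_n/v_n\to0$.

Block counts are non-decreasing. So by \eqref{eq:lock}, $c_2$ and $c_3$ can decrease by at most a factor $1-o(1)$ within two consecutive rounds. Fix $\delta>0$, and suppose that $f_n/v_n\ge\delta$ at some $n$ in a late round $s$. At the end of that round $c_3\ge1+\delta-o(1)$. There we get $f/v\ge\delta/4$, hence $f/u\ge\delta/12$ and $c_2\ge1+\delta/6-o(1)$. At the end of part (b) of the next round we then have $f/u\ge\delta/13$, and so $f/v\ge s\delta/13$. Therefore
\[
\RNQ\sm\NQ=\RNQ\cap\{x\colon\limsup f_n/v_n=\infty\},
\]
which is $\bP^0_3$. By Theorem~\ref{main}(3), it remains to choose the runs so that this set is non-empty.

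\emph{The set is non-empty.} Now let $u_j,v_j$ be the values after $j$ long cells. For $|B|\in\{2,3\}$, let $\Lambda_j(B)$ be the contribution to $Q_n(B)$ of the star-free windows in these cells. None of these numbers depends on the runs. Put
\[
A_1=1,\qquad A_j=A_{j-1}\max(u_j/u_{j-1},\,v_j/v_{j-1}).
\]
Then $A_j\sim A_{j-1}$, and both $A_j/u_j$ and $A_j/v_j$ are non-decreasing. Part (b) of round $s$ multiplies $A_j/v_j$ by at least $s/3$, and $u_j\le3v_j$ at the end of each round. So both quotients tend to infinity. Define non-decreasing sequences by $M_0=0$ and
\[
M_j(B)=\Bigl\lfloor\frac{A_j}{v_j}\Lambda_j(B)\Bigr\rfloor\quad(B\text{ good},\ |B|=3),\qquad M_j(220)=\Bigl\lfloor\frac{2A_j}{u_j}\Lambda_j(22)\Bigr\rfloor .
\]
Each satisfies $M_j\sim M_{j-1}$. In the run after the $j$th long cell, reserve $M_j(B)-M_{j-1}(B)$ windows of the form $(3,\text{star},3)$ for each of these blocks $B$. Make the run long enough that the reserved windows can be placed more than $j+4$ apart from each other and from the ends of the run. This completes the definition of $Q$.

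By the Borel--Cantelli lemma, some $z\in\NQ$ has a digit at most $2$ at only finitely many stars. Obtain $y$ from $z$ by writing in each reserved window its block. The changes have density zero and $\liminf Q_n(e)/n>0$ for $e\le2$, so $N_n(e,y)\sim Q_n(e)$ for these digits.

Let $n$ lie in the $j$th long cell or the following run. A good block $B$ of length $2$ or $3$ has $O(\Lambda_j(B))$ occurrences up to $n$ outside the reserved windows, and these are negligible. So $N_n(B,y)\sim(A_j/v_j)Q_n(B)$ for good $B$ of length $3$, and $N_n(22,y)\sim(2A_j/u_j)Q_n(22)$.

Finally let $B\ne22$ be good of length $2$. Let $w(B)>0$ be the average of its probabilities under the base words $23$ and $32$. The cells in (a) are negligible, so $\Lambda_j(B)\sim w(B)u_j$. Each cell $232$ contains one window $23$ and one window $32$, so the inserted good blocks contain $(A_j/v_j)(2w(B)+o(1))v_j$ copies of $B$. The inserted blocks $220$ contain $o(A_j)$ copies. Thus $N_n(B,y)\sim(2A_j/u_j)Q_n(B)$ as well, and $y\in\RNQ\sm\NQ$.
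\end{proof}

\section{Proof of Theorem~\ref{criteria}}

If $Q$ is not $1$-divergent, then it is not tight, it has no good block, and $\NQ\not\subseteq\DNQ$. So the theorem holds in that case. For $1$-divergent $Q$, Lemmas~\ref{ratio}, \ref{nontight} and~\ref{rare} give (4), (2) and the non-tight case of (1). From now on $Q$ is tight, and hence $1$-divergent.

If the empirical measures of $Q$ tend to $\nu$ along $(n_r)$, then $Q_{n_r}(B)/n_r\to\hat\nu(\ba_1^k=B)$, where $\ba_1^k=(\ba_1,\dots,\ba_k)$ and $k=|B|$. By Lemma~\ref{lln}, for $\lambda$-almost every $w$ the empirical measures of $(q_i,w_i)$ tend to $\hat\nu$ along $(n_r)$. The continuous function $\mathbf x=\sum_{i\ge1}\ba_i/(\bq_1\cdots\bq_i)$ is uniformly distributed under $\hat\nu$.

We also use the standard properties of the relative Pinsker algebra. The sets whose indicators satisfy \eqref{eq:dec} form an invariant $\sigma$-algebra containing that of $\ba$. Every countable-valued function of finite entropy that is measurable for this algebra satisfies \eqref{eq:dec}. Both facts follow from the subadditivity of relative entropy rates and their continuity in the partition.

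\subsection{Sufficiency of the entropy conditions}
Part (1) of the next lemma is a hot spot argument; compare \cite{FM}.

\begin{lem}\label{rigid}
Let $\rho$ be a limit point of the empirical measures of $(q_i,y_i)$, with $\bq$-marginal $\nu$. Then $\rho=\hat\nu$ in each of these cases:
\begin{enumerate}
\item $y\in\DNQ$, $H_\nu(\bq_0)<\infty$ and $h(\nu)=0$;
\item $y\in\NQ$ and $\nu$ is decodable.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bu_i\ge\bq_i$ be a fixed integer-valued function of $\bq_i$. Let $\mu$ be the law of $(\bu_1^k,\ba_1^k)$ under $\rho$, and let $\mu_1(u,B)=\nu(\bu_1^k=u)/\pi(u)$ for $B<u$. Put $D_k=\int\log(\mu/\mu_1)\,d\mu\ge0$. This is the mean divergence of the law of $\ba_1^k$, given $\bu_1^k$, from the uniform law. The uniform law is a product and divergence is convex, so $D_{k+l}\ge D_k+D_l$.

In case (1), take $\bu=\bq$. Under $\rho$ the function $\mathbf x$ is uniformly distributed. The event $(\bq_1^k,\ba_1^k)=(u,B)$ confines it to an interval of length $1/\pi(u)$, so $\mu(u,B)\le1/\pi(u)$. Thus $D_k\le H_\nu(\bq_1^k)=o(k)$. By superadditivity $D_k=0$ for all $k$, which says that $\rho=\hat\nu$.

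In case (2), the measures $\rho$ and $\hat\nu$ give the same mass to $\{\ba_1^k=B\}$ for good $B$. These events carry all the mass of $\hat\nu$, so $\ba$ has the same law under both measures. Fix $\eps>0$ and round the bases:
\[
\bu_i=\bigl\lfloor\exp(\eps\lceil\eps^{-1}\log\bq_i\rceil)\bigr\rfloor,\qquad\text{so that }\bq_i\le\bu_i\le e^\eps\bq_i.
\]
Let $J_i=\lceil\eps^{-1}\log\bq_i\rceil-\lceil\eps^{-1}\log(\ba_i+1)\rceil\ge0$. Under $\hat\nu$ its mean is at most $1+1/\eps$, so its entropy is finite. By decodability and martingale convergence, $H_{\hat\nu}(J_0\mid J_{-r}^{-1},\ba_{-r}^r)\to0$. Since $(J_i,\ba_i)$ determines $\bu_i$, the chain rule shows that $H_{\hat\nu}(\bu_1^k\mid\ba_1^k)$ is finite and is $o(k)$.

Let $\mu_0$ be the law of $(\bu_1^k,\ba_1^k)$ under $\hat\nu$. It has the same two marginals as $\mu$, and $\mu_0\le e^{k\eps}\mu_1$. Put
\[
\phi(u,B)=\log\frac{\hat\nu(\ba_1^k=B)}{\mu_1(u,B)} .
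\]
Then $\phi$ is $\mu_0$-integrable, with $\int\phi\,d\mu_0\le H_{\hat\nu}(\bu_1^k\mid\ba_1^k)+k\eps$. Also $\phi\ge\log(\mu/\mu_1)$, so $\phi^-$ is $\mu$-integrable and $D_k\le\int\phi\,d\mu$.

We compare the two integrals by a truncation familiar from optimal transport \cite{BS}. The function $\phi$ has the form $f(u)-g(B)$. Let $\phi_N$ be the difference of the truncations of $f$ and $g$ to $[-N,N]$. Then $\phi_N$ lies between $0$ and $\phi$, and $\int\phi_N\,d\mu=\int\phi_N\,d\mu_0$. Fatou's lemma and dominated convergence give $\int\phi\,d\mu\le\int\phi\,d\mu_0$.

Hence $D_k\le k\eps+o(k)$, and superadditivity gives $D_k\le k\eps$ for all $k$. For a fixed word $u$ and small $\eps$, the events $\bu_1^k=u$ and $\bq_1^k=u$ coincide. By Pinsker's inequality, $\rho$ and $\hat\nu$ then differ by at most $\sqrt{k\eps}$ on $\{\bq_1^k=u,\ \ba_1^k=B\}$. Let $\eps\to0$.
\end{proof}

If every $\nu\in V(Q)$ is decodable and $y\in\NQ$, then $\mathbf x$ is uniformly distributed under every limit $\rho$, so $y\in\DNQ$. Under the entropy conditions in Theorem~\ref{criteria}(3), each $y\in\DNQ$ has $N_n(B,y)=Q_n(B)+o(n)$ for all $B$. If no block is rare, this gives $y\in\NQ$. Both ``if'' statements are proved.

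\subsection{Necessity of the entropy conditions}
We verify condition (2) of Proposition~\ref{equiv} by biasing the digits with signs that are correlated with $Q$ but cancel in the tests we wish to preserve. The signs are the errors of a finite-state predictor. For the link between such predictors and entropy, compare \cite{FMG}.

Let $g_i\in\{0,1\}$, let $c_i$ range over a finite set, and let $L\ge1$. Put $Y_i=0$ for $i\le0$, and define recursively
\[
\chi_i=(i\bmod L,\ c_i,\ Y_{i-L},\dots,Y_{i-1}),\qquad Y_i=g_i-g_{i'} .
\]
Here $i'$ is the last positive index before $i$ with $\chi_{i'}=\chi_i$, and $g_{i'}=0$ if there is none. Thus $Y_i=1$ implies $g_i=1$, and $Y_i=-1$ implies $g_i=0$.

\begin{lem}\label{balance}
For every real function $\Phi$ we have $\sum_{i\le n}\Phi(\chi_i)Y_i=O(1)$. Suppose moreover that the empirical measures of $(c_i,g_i)$ tend along $(n_r)$ to the law of a process $(\bc,\bg)$ with $H(\bg_0\mid\bg_{<0},\bc_{\le0})\ge h>0$. Then
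\[
\liminf_r\frac1{n_r}\sum_{i\le n_r}|Y_i|\ge\vartheta,
\]
where $\vartheta=\vartheta(h)\in(0,1/2]$ is the number whose binary entropy is $h$.
\end{lem}

\begin{proof}
The $\chi_i$ take finitely many values, and the sum over the indices with a given value telescopes.

Let $\tau_i$ record $i\bmod L$, the numbers $Y_{i-L},\dots,Y_{i-1}$, and, for each possible value $\chi$, the value of $g$ at the last occurrence of $\chi$ before $i$. Then $\tau_i$ ranges over a finite set. Also $\tau_{i+1}$ is a function of $(\tau_i,c_i,g_i)$, and $g_i$ is a function of $(\tau_i,c_i,|Y_i|)$. These relations persist in any limit of the empirical measures of $(c_i,g_i,Y_i,\tau_i)$ along a subsequence of $(n_r)$. In such a limit, the chain rule gives
\begin{align*}
kh\le\sum_{i=1}^kH(\bg_i\mid\bg_{<i},\bc_{\le i})&\le H(\tau_1)+\sum_{i=1}^kH(\bg_i\mid\bg_{<i},\bc_{\le i},\tau_1)\\
&\le H(\tau_1)+kH(|Y_0|).
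\end{align*}
Letting $k\to\infty$ gives $H(|Y_0|)\ge h$, and so $\PP(Y_0\ne0)\ge\vartheta$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{criteria}(1)]
Let $\nu\in V(Q)$ be attained along $(n_r)$ and not decodable. Put $\bk_i=\sum_{j\le i}(\bq_j\cdots\bq_i)^{-1}$, the stationary version of $\kappa_i$. Since $\bq_0=(1+\bk_{-1})/\bk_0$, the function $\bk_0$ is not measurable for the relative Pinsker algebra. So there is $\theta$ with $\nu(\bk_0=\theta)=0$ such that the indicators $\be_i$ of $\{\bk_i>\theta\}$ satisfy $H_{\hat\nu}(\be_0\mid\be_{<0},\ba)>0$.

Let $\bg_i=\be_i$ if $\ba_i\le1$, and $\bg_i=0$ otherwise. We claim that $h:=H_{\hat\nu}(\bg_0\mid\bg_{<0},\ba)>0$. If not, $\bg_0$ is almost surely a function of $(\bg_{<0},\ba)$. Resetting $\ba_0$ to $0$ sends $\hat\nu$ to a measure absolutely continuous with respect to $\hat\nu$. It leaves $\bg_{<0}$ unchanged and turns $\bg_0$ into $\be_0$. So $\be_0$ would be a function of $(\bg_{<0},\ba)$, and hence of $(\be_{<0},\ba)$, a contradiction. Let $\vartheta=\vartheta(h)$, and fix $\zeta>0$ with $\nu(|\bk_0-\theta|\le\zeta)<\vartheta/2$.

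Fix $L\ge2$. Choose $w$ with law $\lambda$, and put $\bar w_i=\max(w_i,1)$, with $\bar w_i=1$ for $i\le0$. Apply Lemma~\ref{balance} with
\[
g_i=1_{\{\kappa_i>\theta,\ \bar w_i=1\}},\qquad c_i=(\min(\bar w_j,L))_{|j-i|\le L}.
\]
Almost surely its hypothesis holds with the above $h$, because the limiting process $\bc$ is a function of $\ba$. The $Y_i$ depend only on $\bar w$, and $Y_i=0$ when $w_i\ge2$. Define $y_i=(1+Y_i)/2$ if $Y_i\ne0$, and $y_i=w_i$ otherwise. Given $\bar w$, the digits of $y$ are independent, and $\PP(y_i=1\mid\bar w)=(1+Y_i)/2$ wherever $\bar w_i=1$.

Let $B$ be good, with length at most $L$ and digits less than $L$. Given $\bar w$, the probability that $y$ reads $B$ at position $j$ is the indicator that $\bar w$ reads $\max(B,1)$ there, times a product of factors $(1\pm Y_i)/2$. Expand this product. The constant term gives the corresponding probability for $w$. Each other term has the form $\Phi(\chi_i)Y_i$, where $Y_i$ is its last factor, and where $\Phi$ and $i-j$ do not depend on $j$. By Lemma~\ref{balance},
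\[
\E(N_n(B,y)\mid\bar w)=\E(N_n(B,w)\mid\bar w)+O(1).
\]
Lemma~\ref{lln}, applied conditionally, now gives $\|y\|_B=0$ almost surely.

On the other hand, $Y_i(\kappa_i-\theta)=|Y_i|\,|\kappa_i-\theta|$ and $\sum_{i\le n}Y_i=O(1)$. So by \eqref{eq:kappa} and Lemma~\ref{lln}, almost surely
\[
\sum_{j<n}(T_jy-T_jw)=\frac12\sum_{i\le n}\kappa_iY_i+o(n)=\frac12\sum_{i\le n}|Y_i|\,|\kappa_i-\theta|+o(n).
\]
Along $(n_r)$ this is at least $(\zeta\vartheta/4-o(1))n$. Hence $\|y\|_t\ge\zeta\vartheta/4$ for the first moment test $t$. This bound does not depend on $L$, so Proposition~\ref{equiv} gives $\NQ\not\subseteq\DNQ$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{criteria}(3)]
Rare blocks were treated in Lemma~\ref{rare}. Let $\nu\in V(Q)$ be attained along $(n_r)$, with $h(\nu)>0$. Since $H_\nu(\bq_0)<\infty$, we have $H_\nu(\bq_0\mid\bq_{<0})=h(\nu)>0$. So there is $m\ge2$ with $h:=H_\nu(1_{\{\bq_0\le m\}}\mid\bq_{<0})>0$. The function
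\[
G(q)=\int_0^{1/q}\sin2\pi t\,dt=\frac{1-\cos(2\pi/q)}{2\pi}
\]
is strictly decreasing for $q\ge2$. Put $\gamma=(G(m)-G(m+1))/2$ and $\eps=\gamma/4$.

Fix $L$, and choose $M$ so that $\{i\colon q_i\ge M\}$ has upper density at most $L^{-3}$. Apply Lemma~\ref{balance} with $g_i=1_{\{q_i\le m\}}$ and $c_i=(\min(q_j,M))_{i-L\le j<i}$. Its hypothesis holds with the above $h$. Divide $\N$ into consecutive windows of length $L$. For $i$ in the window with last element $e$, form the Riesz product
\[
R_i(t)=\prod_{l=i}^e\bigl(1+\eps Y_l\sin(2\pi q_i\cdots q_{l-1}t)\bigr)=(1+\eps Y_i\sin2\pi t)\,R_i^+(q_it),
\]
where $R_i^+=R_{i+1}$ if $i<e$, and $R_e^+=1$. For $q\ge2$ we have $\sum_{a<q}\sin(2\pi(a+s)/q)=0$. Hence each $R_i$ is a probability density on $[0,1)$, and $t\mapsto q_it\bmod1$ sends $R_i$ to $R_i^+$.

Independently for each window, choose $t_i$ with density $R_i$ at its first index $i$. Within the window put $t_{i+1}=q_it_i\bmod1$. Then every $t_i$ has density $R_i$. Let $y_i=\lfloor q_it_i\rfloor$. The sum of $|T_{i-1}y-t_i|$ over a window is at most $1$.

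We first estimate the moments. Let $\phi(t)=t^r$. Expanding by the last factor,
\[
R_i(t)-1=\sum_{l=i}^e\eps Y_l\sin(2\pi q_i\cdots q_{l-1}t)\prod_{j=i}^{l-1}\bigl(1+\eps Y_j\sin(2\pi q_i\cdots q_{j-1}t)\bigr),
\]
and the partial products are again probability densities. Therefore
\[
\sum_{i\le n}\int\phi\,(R_i-1)=\sum_{l\le n}Y_l\Psi_l+O(1),
\]
where $|\Psi_l|\le L$, and $\Psi_l$ depends only on $l\bmod L$ and on the $q_j,Y_j$ with $l-L\le j<l$. When all these $q_j$ are less than $M$, which can be read from $c_l$, the number $\Psi_l$ is a function of $\chi_l$. The remaining $l$ have upper density at most $L^{-2}$. By Lemma~\ref{balance}, the sum is at most $n/L+o(n)$ in absolute value. By Lemma~\ref{lln}, almost surely $y$ has norm at most $(r+1)/L$ for the $r$th moment test, for every $r$.

We now count the digit $0$. For Lipschitz $\phi$ on $[0,1]$ we claim that
\begin{equation}\label{eq:lip}
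\Bigl|\int\phi R_i-\int\phi\Bigr|\le\eps\Lip\phi .
\end{equation}
Indeed, with $\psi(s)=q_i^{-1}\sum_{a<q_i}\phi((a+s)/q_i)$,
\[
\int\phi R_i=\int\psi R_i^++\eps Y_i\int\bigl(\phi(t)-\phi(\tfrac12)\bigr)\sin(2\pi t)R_i^+(q_it)\,dt.
\]
The last term is at most $\frac\eps2\Lip\phi$ in absolute value. Since $\int\psi=\int\phi$ and $\Lip\psi\le\frac12\Lip\phi$, downward induction on $i$ in the window gives \eqref{eq:lip}.

The function $s\mapsto q_i^{-1}\sin(2\pi s/q_i)$ has integral $G(q_i)$ and Lipschitz constant less than $2$. So
\[
\PP(y_i=0)=\frac1{q_i}+\eps Y_i\int_0^1\frac{\sin(2\pi s/q_i)}{q_i}R_i^+(s)\,ds\ge\frac1{q_i}+\eps Y_iG(q_i)-2\eps^2|Y_i|.
\]
By the choice of $g_i$ we have $Y_i(G(q_i)-G(m)+\gamma)\ge\gamma|Y_i|$, and $\sum_{i\le n}Y_i=O(1)$. Thus, almost surely,
\[
N_n(0,y)-Q_n(0)\ge\frac{\gamma^2}8\sum_{i\le n}|Y_i|-o(n).
\]
Lemma~\ref{balance} gives $\|y\|_{(0)}\ge\gamma^2\vartheta(h)/8$. This bound does not depend on $L$, so Proposition~\ref{equiv} gives $\DNQ\not\subseteq\NQ$.
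\end{proof}

\subsection{Further Discussion}
Theorem~\ref{main} lists the possible complexities for every $1$-divergent $Q$, and Theorem~\ref{criteria}(1) decides the alternative in Theorem~\ref{main}(1) for every $Q$. In two situations we fall short of an explicit test on $Q$.

The first is the inclusion $\DNQ\subseteq\NQ$ when $Q$ has no rare block and either is not tight or has a limit measure with $H_\nu(\bq_0)=\infty$. There we have only the Borel criterion in Proposition~\ref{equiv}(3). By Theorem~\ref{criteria}, the problem of describing the equality $\NQ=\DNQ$ by entropy remains open only for tight sequences with such a limit measure.

The second is the set $\RNQ\sm\NQ$ for non-tight $Q$. Theorem~\ref{main}(3) says exactly when it is $\dt$-complete, but the condition refers to its points. The sequence in Theorem~\ref{example} suggests that a condition on $Q$ alone must compare the growth of $Q_n(B)$ across blocks of different lengths.

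\end{document}
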